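\documentclass[aps,prl,reprint,a4paper,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Re-entrant behavior of the linear programming relaxation for random vertex cover problems:\, A rigorous statistical-mechanical analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear programming (LP) relaxation of the minimum vertex cover problem is compared with the integer program (IP) on random $k$-uniform hypergraphs of average degree $c$.
Replica calculations and simulations have suggested a single transition, with LP$=$IP exactly for $c\le c^\ast=e/(k-1)$.
It is proved that the two optima separate at $c^\ast$ for every $k$, and that they stay apart for all $c>c^\ast$ when $k\le3$.
For large $k$ the single-transition picture is false.
The relaxation becomes tight again far above $c^\ast$, and the number of separate LP$=$IP phases tends to infinity with $k$.
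\end{abstract}

\maketitle

Replacing the integer variables of a covering problem by real ones turns an NP-hard integer program (IP) into a linear program (LP).
The worst-case ratio of the two optima is a classical subject.
On random instances one can ask a sharper question: at which densities do they agree to leading order in the number of variables?

For the minimum vertex cover problem (min-VC) on Erd\H{o}s--R\'enyi graphs, Takabe and Hukushima found by the replica method that they agree up to average degree $c=e$~\cite{th14}.
At this point leaf removal gets stuck~\cite{ks} and the replica-symmetric (RS) solution becomes unstable~\cite{wh}.
For $k$-uniform hypergraphs the corresponding point is $c^\ast=e/(k-1)$~\cite{thlr}.
Their later analysis and simulations suggested that the LP fails above $c^\ast$ for $k\ge3$ as well~\cite{th16}.
That case is harder because the LP loses half-integrality, so that their three-state model no longer gives its value.
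We know of no earlier proof or disproof of this prediction for any $k\ge3$.
In related ensembles, M\'ezard and Tarzia applied the cavity method to regular hypergraphs~\cite{mt}, and Arpino, Dmitriev and Grometto determined the integrality gap up to constant factors for edges of growing size~\cite{adg}.

In this Letter we prove the prediction for $k=3$, prove it just above $c^\ast$ for every $k$, and disprove it for all large $k$.
The proof of a gap does not compute either optimum.
We show that the RS variational value lies between them, using a construction on trees in the manner of Aldous~\cite{al} and the interpolation method~\cite{fl,pt}.
An instability of the RS solution is then turned into a strict inequality, as Toninelli did for the Sherrington--Kirkpatrick model~\cite{ton}.
The new LP$=$IP phases come from combining the Hoffman--Kruskal theorem~\cite{hk} with a packing argument.

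The min-VC on a hypergraph $G$ with $N$ vertices and $M$ edges is
\begin{equation}
\text{Minimize}\ \ \sum_v x_v,\qquad \text{subject to}\ \ \sum_{v\in a}x_v\ge1\ \text{ for every edge }a,\quad x_v\in\{0,1\}. \tag{1}
\end{equation}
Its optimum is denoted by $\tau$, and that of the relaxation with $x_v\ge0$ by $\tau^\ast$.
We let $M$ be Poisson with mean $cN/k$, and let each edge consist of $k$ independent uniform vertices.
One edge changes either optimum by at most one.
Both are therefore within $o(N)$ of their means with high probability (w.h.p.), and the usual Erd\H{o}s--R\'enyi ensembles give the same results.
We write LP$=$IP if $\E(\tau-\tau^\ast)/N\to0$ as $N\to\infty$ with $k$ and $c$ fixed, and LP$<$IP if the lower limit is positive.
Put
\[
m=k-1,\qquad d=mc,
\]
so that $c^\ast$ corresponds to $d=e$.
Locally $G$ converges to the tree in which each vertex has Poisson$(c)$ child edges, each with $m$ child vertices.

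Our results are the following.
\begin{enumerate}
\item[(i)] For every $k\ge2$, LP$=$IP if $d\le e$.
\item[(ii)] For every $k\ge2$, LP$<$IP if $e<d\le e^{1+1/(25m^2)}$. For $k=2$ and $k=3$, LP$<$IP for all $d>e$.
\item[(iii)] Fix an integer $\ell\ge2$. For all sufficiently large $k$, LP$=$IP throughout the window
\begin{equation}
\Big(\frac{\ln^2k}{k}\Big)^{1/(\ell-1)}\le c\le\Big(\frac1{2k}\Big)^{1/\ell}. \tag{2}
\end{equation}
\item[(iv)] Fix $\ell\ge25$. For all sufficiently large $k$, LP$<$IP at $c=[(\ell+1)!/k]^{1/\ell}$, which lies between the windows $\ell$ and $\ell+1$.
\end{enumerate}
By (iii) and (iv), the number of alternations between LP$=$IP and LP$<$IP tends to infinity with $k$.
The windows are wide.
If $0<\alpha<1$ and $1/\alpha$ is not an integer, then LP$=$IP at $c=k^{-\alpha}$ for all large $k$, although $c/c^\ast\to\infty$.
Statement (i) is known in substance~\cite{ks,thlr}, and the case $k=2$ of (ii) is the transition found in Ref.~\cite{th14}.
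We include their short proofs.

Statement (i) follows from leaf removal.
If all vertices of an edge except $v$ lie in no other edge, then covering $v$ and deleting its edges lowers both $\tau$ and $\tau^\ast$ by one.
Apply this rule upward from depth $j$ in the tree below a vertex.
A vertex becomes \emph{covered} if one of its child edges has only bare child vertices, and \emph{bare} if each of its child edges has a covered child vertex.
Let $F_j^-$ and $1-F_j^+$ be the probabilities that the root becomes bare and covered, respectively.
Then $F_0^-=0$, $F_0^+=1$ and $F^\mp_{j+1}=\exp[-c(F_j^\pm)^m]$.
In the variable $t=dF^m$ this is the map $t\mapsto de^{-t}$, whose second iterate has slope less than $d/e$ except at one point.
For $d\le e$ the two monotone sequences thus have the same limit, and the root is decided with probability tending to one.
Now add a random edge to $G$.
When its $k$ vertices are decided, both optima rise by one if all of them are bare, and neither changes otherwise.
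Hence the $c$-derivative of $\E(\tau-\tau^\ast)/N$, which is bounded, tends to zero for $d\le e$.
Integration gives (i).

To go above $c^\ast$, we introduce the RS functional with arbitrary real cavity fields.
Let $h,h_1,h_2,\dots$ be independent with a law $\mu$ on $[0,1]$, and put $F(t)=\Pr(h>t)$.
Let $u=\min(h_1,\dots,h_m)$ and $Y=\min(h_1,\dots,h_k)$, and let $S$ be a sum of Poisson$(c)$ independent copies of $u$.
For an independent vertex weight $w\in[0,1]$, define
\begin{equation}
\Phi_w(\mu)=\E\min(w,S)-\frac dk\,\E Y,\qquad \Phi^\ast=\max_\mu\Phi_1(\mu). \tag{3}
\end{equation}
A maximizer of $\Phi_w$ exists by compactness.
It obeys the self-consistent equation
\begin{equation}
h\overset{\rm law}{=}(w-S)_+ . \tag{4}
\end{equation}
Indeed, let $\tilde F$ be the tail of the right side, and move the tail $F^m$ of $u$ linearly toward $\tilde F^m$.
The derivative of $\Phi_w$ is $c\int(\tilde F^m-F^m)(\tilde F-F)$, which is positive unless $\tilde F=F$.
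Here and below, integrals of functions of $t$ are over $[0,1]$ unless limits are shown.
Singling out one term of the Poisson sum and using Eq.~(4), we also get
\begin{equation}
\E[S;S<w]=c\,\E[u;u<h]=\frac ck\,\E\big[Y\cdot\#\{i\le k:h_i>Y\}\big]. \tag{5}
\end{equation}

We first show that the LP lies below the RS value,
\begin{equation}
\limsup_{N\to\infty}\E\tau^\ast/N\le\Phi^\ast . \tag{6}
\end{equation}
Take $w$ uniform on $[1-\epsilon,1]$ and a maximizer $\mu$ of $\Phi_w$.
By Eq.~(4) and Kolmogorov's extension theorem, the limit tree carries identically distributed fields with
\[
\tilde h_v=w_v-\sum_{a\text{ child of }v}\Big(\min_{v'\text{ child of }a}\tilde h_{v'}\Big)_+ ,
\]
where $(\tilde h_v)_+$ has law $\mu$ and sibling subtrees are independent together with their fields.
The conditional laws of these fields given the unweighted subtrees obey the same recursion, and they have no atoms.
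Root the tree at $v$, and let $x_v$ be the conditional probability that the root field is negative.

For an edge $a$, draw independent fields $\tilde h_v$, $v\in a$, from the conditional laws of the $k$ trees left by deleting $a$.
The recursion says that $x_v$ is the probability of $\tilde h_v<(\min_{v'\in a\setminus v}\tilde h_{v'})_+$.
The smallest of the $k$ fields satisfies this inequality, so $\sum_{v\in a}x_v\ge1$.
Since $\mu$ has no atoms in $(0,1]$, the right side of Eq.~(5) equals $(d/k)\E Y$.
Therefore
\[
(1-\epsilon)\E x_v\le\E[w;S>w]=\E\min(w,S)-\E[S;S<w]=\Phi_w(\mu)\le\Phi^\ast .
\]
Approximate $x_v$ in $L^1$ by a function of a finite neighborhood and use that function on $G$.
The total deficit in the constraints is an arbitrarily small multiple of $N$, and it can be repaired at that cost.
Letting $\epsilon\to0$ gives Eq.~(6).

Next, we bound the IP from below, with one step of replica symmetry breaking.
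From now on $w=1$ and $X=\min(1,S)$.
Let $\zeta$ be a random law on $[0,1]$, called a survey, and draw every field from its own independent copy of $\zeta$.
Let $\E'$ average over the fields only, and put $[\,\cdot\,]_y=-y^{-1}\E\ln\E'e^{-y(\cdot)}$.
Then for every $N$ and $y>0$,
\begin{equation}
\E\tau/N\ge[X]_y-\frac dk[Y]_y . \tag{7}
\end{equation}
This is the bound of Refs.~\cite{fl,pt}.
We derive it here because we need odd $k$.

Take $\beta>y$, and put $b=1-e^{-\beta}$ and $g(h)=1-e^{-\beta h}$.
For $0\le s\le1$, consider a lattice gas $x\in\{0,1\}^N$ with weight $e^{-\beta\sum x_v}$ and two kinds of factors on random vertices.
There are Poisson$((1-s)cN/k)$ edge factors $1-b\prod_{v\in a}(1-x_v)$ and Poisson$(scN)$ one-body factors $1-b(1-x_v)\prod_{i\le m}g(h_i)$.
Let $\Xi$ be the partition function and $\Omega(s)=[-\beta^{-1}\ln\Xi]_y$.
Inserting a factor $1-b\Pi$ raises $\Omega$ by
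\[
-y^{-1}\E\ln\tilde\E\big(1-b\langle\Pi\rangle\big)^{y/\beta},
\]
where $\langle\cdot\rangle$ is the Gibbs average and $\tilde\E$ is $\E'$ tilted by $\Xi^{y/\beta}$.

Both $1-(1-z)^{y/\beta}$ and $-\ln(1-z)$ have nonnegative Taylor coefficients.
The increment is thus a nonnegative combination of terms $\E\prod_l\tilde\E\langle\Pi\rangle^{j_l}$.
Write such a term with replicas and average over the new vertices and surveys.
Each vertex gives the fraction $p\ge0$ of vertices uncovered in all replicas, and each survey gives $q=\E\prod_l\int g^{j_l}d\zeta\ge0$.
An edge factor therefore contributes $p^k$ and a one-body factor $pq^m$, while the constant factor $1-b\prod_{i\le k}g(h_i)$ would contribute $q^k$.
Since $kpq^m-p^k\le mq^k$, we obtain
\[
\Omega'(s)\le\frac{dN}k\Big[-\beta^{-1}\ln\Big(1-b\prod_{i\le k}g(h_i)\Big)\Big]_y .
\]
We have $\Omega(0)\le\E\tau$.
As $\beta\to\infty$, $\Omega(1)$ tends to $N[X]_y$ and the last bracket tends to $[Y]_y$.
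This proves Eq.~(7).
Surveys that are point masses give $\E\tau/N\ge\Phi^\ast$.

Suppose now that LP$<$IP does \emph{not} hold, and let $\mu$ maximize $\Phi_1$.
We claim that $\mu$ satisfies the stability condition
\begin{equation}
d\,\E\int_0^hF(t)^\gamma F(h-t)^\gamma\,dt\le\int F^{2\gamma+1-m}\qquad\text{for every }\gamma\ge0 . \tag{8}
\end{equation}
Note that $F\ge\Pr(h=1)=\Pr(S=0)>0$ on $[0,1)$.
By our assumption and Eq.~(6), the right side of Eq.~(7) never exceeds $\Phi^\ast$.
For any survey with mean $\mu$, expansion to first order in $y$ then gives
\begin{equation}
\E\,{\rm Var}'X-\frac dk\,\E\,{\rm Var}'Y\ge0, \tag{9}
\end{equation}
where ${\rm Var}'$ is the variance under $\E'$.

Let $\Lambda$ be a finite measure on intervals $I\subset[0,1]$ whose endpoint marginals are bounded by a multiple of $\mu$.
With probability $\epsilon\Lambda(dI)$, let the survey be uniform on the two endpoints of $I$.
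Otherwise let it be a point mass, distributed so that the mean survey is $\mu$.
We expand Eq.~(9) in $\epsilon$.
Singling out one or two terms of $S$ gives
\[
X=\min(1,S')+\min(h,u_1)\qquad\text{or}\qquad X=\min(1,S')+\min(h,u_1+u_2),
\]
where $h=(1-S')_+$ has law $\mu$.
So $X$ depends on the fields of a single edge exactly as $Y$ does.
The first-order terms have coefficients $cm$ and $(d/k)k$, and they cancel.

At second order, a pair of fields contributes the variance over both, minus the two averaged variances over one.
For a function of two fair bits this is $-1/16$ times the square of its mixed second difference.
Let $V_1,V_2$ be independent with tail $F^{m-1}$ on $[0,1)$, and put $J_i=I_i\cap(0,V_i)$.
The squared mixed differences for fields in the same edge and in different edges give
\[
Q_1=\iint\E\,|J_1\cap I_2|^2\,\Lambda(dI_1)\Lambda(dI_2),\qquad
Q_2=\iint\E\,|J_1\cap(h-J_2)|^2\,\Lambda(dI_1)\Lambda(dI_2),
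\]
where $|\cdot|$ denotes length.
The left side of Eq.~(9) is
\[
-\frac{\epsilon^2}{16}\Big[c\binom m2Q_1+\frac{d^2}2Q_2-\frac dk\binom k2Q_1\Big]+O(\epsilon^3)
=\frac{\epsilon^2d}{32}(Q_1-dQ_2)+O(\epsilon^3).
\]
Hence $dQ_2\le Q_1$.
By continuity this holds for every $\Lambda$ whose intervals have their endpoints in the support of $\mu$.

By Eq.~(4), this support contains $0$ and $1$, and it is closed under $t\mapsto1-t$ and under sums not exceeding one.
It is thus closed under nonnegative differences, and it is either a lattice $\{0,1/n,\dots,1\}$ or all of $[0,1]$.
Put $\omega=F^{\gamma+1-m}$.
In the lattice case, give the interval $(j/n,(j+1)/n)$ the mass $\omega(j/n)$.
Then $ndQ_2$ and $nQ_1$ are exactly the two sides of Eq.~(8).
In the other case, give the interval $(t,t+\delta)$ the mass $\omega(t)dt$, divide $dQ_2\le Q_1$ by $\int_{-\delta}^{\delta}(\delta-|s|)^2ds$, and let $\delta\to0$.
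As $\omega$ is bounded and monotone, dominated convergence gives Eq.~(8) again.

To prove (ii), we show that no solution of Eq.~(4) satisfies Eq.~(8) in the stated ranges.
Put $R(t)=dF(t)^m$, $A=R(1-)$ and $B=R(0)$.
The positive terms of $S$ form a Poisson process whose intensity $\nu$ satisfies $\nu(t,1]=R(t)/m$.
From $F(1-)=\Pr(S=0)=e^{-B/m}$ we get
\begin{equation}
Ae^B=d. \tag{10}
\end{equation}
If $A=B$, then $h\in\{0,1\}$ and Eq.~(8) reads $A\le1$, so that $d\le e$.
We may therefore assume $\lambda=\ln(B/A)>0$.

Let $\eta=\nu[1/2,1)$.
The event $S<1$ allows no term equal to one and at most one term in $[1/2,1)$, so $F(0)\le e^{-A/m-\eta}(1+\eta)$.
Also $\Pr(h\ge1/2)=\Pr(S\le1/2)\ge F(1-)(1+\nu(0,1/2])$.
Bernoulli's inequality turns this into $\eta\ge A\nu(0,1/2]\ge A[(B-A)/m-\eta]$.
With Eq.~(10), these two bounds become
\begin{equation}
B-A-\lambda\ge m[\eta-\ln(1+\eta)]\ge0,\qquad \eta\ge\frac{A(B-A)}{m(1+A)} . \tag{11}
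\end{equation}
In particular $A\ge\lambda/(e^\lambda-1)$.

Stability forces $AB\le1$.
To see this, take $\gamma=(m-1)/2$ in Eq.~(8), use $F(h-t)\ge F(1-t)$, and symmetrize under $t\mapsto1-t$:
\begin{equation}
1\ge d\int F(t)^{\gamma+1}F(1-t)^\gamma dt\ge\int\sqrt{R(t)R(1-t)}\,dt . \tag{12}
\end{equation}
Keeping only sums with at most one positive term gives $F(t)\ge F(1-)[1+\nu(0,1-t)]$.
Hence $R(t)\ge A[1+B-R(1-t)]$ for almost every $t$.
Suppose $AB>1$.
If $R(1-t)\le1$, then $1<AB\le R(t)\le B$, and so
\[
R(t)R(1-t)\ge AR(t)[1+B-R(t)]\ge AB>1 .
\]
The same holds if $R(t)\le1$, and otherwise both factors exceed one.
This contradicts Eq.~(12).

Now suppose $\lambda\le1/m$.
Then $A\ge1/(e-1)$, and Eq.~(11) gives $\eta\ge\lambda/(em)$.
Using $\eta-\ln(1+\eta)=\int_0^\eta t(1+t)^{-1}dt$ and $AB\le1$, we find
\[
\frac{\lambda^2}{21m}\le\frac{\lambda^2}{2m(e^2+e)}\le B-A-\lambda\le2\sinh\frac\lambda2-\lambda\le\frac{\lambda^3}{23},
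\]
which is impossible.
Thus $z=\lambda/2$ exceeds $1/(2m)$.
Equation (10) and the bound $A\ge\lambda/(e^\lambda-1)$ now give
\[
\ln d=\ln A+Ae^\lambda\ge z\coth z-\ln\frac{\sinh z}z>1+\frac1{25m^2},
\]
because the function of $z$ is increasing and is at least $1+z^2/6-z^4/45$.
This proves the first part of (ii).

For $k\le3$ one more inequality removes the restriction on $d$.
In Eq.~(5) the left side is $F(0)-\int F$, and the right side is at most $(d/k)\E[Y;Y<1]$.
With $f=F/F(0)$ and $r=f(1-)=(A/B)^{1/m}$, this reads
\begin{equation}
1+\frac Bkr^k\le\int\Big(f+\frac Bkf^k\Big). \tag{13}
\end{equation}
The logarithmic mean $(B-A)/\lambda$ is at most $(\sqrt A+\sqrt B)^2/4$, so Eq.~(11) also gives
\begin{equation}
\sqrt A+\sqrt B\ge2 . \tag{14}
\end{equation}
For $k=2$, Eq.~(8) with $\gamma=0$ says $\int f\le1/B$.
Inserting this and $f^2\le(1+r)f-r$ into Eq.~(13) yields $A+B\le2$.
Since $A\ne B$, this contradicts Eq.~(14).

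For $k=3$, Eq.~(8) with $\gamma=1$ says $B\Gamma\le\int f$, where
\[
\Gamma=\E\int_0^{h_0}f(t)f(h_0-t)\,dt=\E\,\big|\{t\in(0,h_0):t<h_1,\ h_0-t<h_2\}\big|
\]
and $h_0,h_1,h_2$ are now independent with tail $f$.
The last length equals $\min_ih_i$ unless $h_0$ is strictly the largest, so $\Gamma\ge\frac23\int f^3$.
Equation (13) then gives $\int f\ge2/3$, and Jensen's inequality gives $B\le27/8$.
Equation (14) gives $B>1$.
From $ff'\ge f+f'-1$ for $f,f'\in[0,1]$ we also have $\Gamma\ge\int(2f^2-f)$.
Hence $\int f(f-f_\ast)\le0$, where $f_\ast=(B+1)/(2B)$.
For $\chi(f)=f+Bf^3/3$ and $0\le f\le1$,
\[
\chi(f)-\chi(f_\ast)-\frac{\chi'(f_\ast)}{f_\ast}f(f-f_\ast)=(f-f_\ast)^2\Big[\frac B3(f-f_\ast)-\frac1{f_\ast}\Big]\le0 .
\]
Thus $\int\chi(f)\le\chi(f_\ast)$, and Eq.~(13) implies
\[
(AB)^{3/2}\le\tfrac18(B+1)^3-\tfrac32B(B-1).
\]
Write $\sqrt B=1+s$ with $0<s<1$.
By Eq.~(14) the left side is at least $(1-s^2)^3$, which exceeds the right side by $2s^3+\frac94s^4-\frac34s^5-\frac98s^6>0$.
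This completes the proof of (ii).

We turn to the windows (2).
Put $D=kc^{\ell-1}/(\ell-1)!$, which is at least $\ln^2k/(\ell-1)!$.
A typical edge contains about $D$ vertices of degree $\ell$, while vertices of higher degree do not percolate.
The idea is that almost any set of edges can then be covered at the price $1/\ell$ per edge.
The error must be $o(N)$ at fixed $k$, so atypical edges have to be treated exactly, however rare they are.

Call the two ends of a vertex--edge incidence \emph{ports}.
Number the ports of an edge by position and those of a vertex at random.
Given the degrees, $G$ is a uniform pairing of vertex ports with edge ports.
A rule is \emph{local} if its value at a vertex or edge depends only on the port-numbered tree of non-backtracking walks from it, up to a fixed depth.
This tree is the true neighborhood with $o(N)$ exceptions.

We first isolate the atypical part.
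Let $T_0$ be the set of vertices of degree above $\ell$.
An edge is \emph{poor} at stage $i+1$ if fewer than $D/4$ of its vertices have degree $\ell$ and have all their other edges disjoint from $T_i$.
No edge is poor at stage $0$.
Let $T_{i+1}$ consist of $T_0$ and all vertices of the edges poor at stage $i+1$.
These sets increase with $i$, and each is local.
We claim that, on the limit tree, the vertices of $T_i$ connect the edges into finite components only.

Fix a path $a_0,v_1,a_1,\dots,v_L,a_L$, and regard everything else as hanging from it.
Call an edge \emph{weak} at stage $i+1$ if fewer than $D/4$ of its child vertices $v$ pass the following test.
The vertex $v$ has $\ell-1$ child edges, these avoid $T_0$, and neither they nor the edges one generation below them are weak at stage $i$.
No edge is weak at stage $0$.
Poor implies weak, by induction.
Indeed, if $a$ first becomes poor at stage $i+1$ and its child $v$ passes the test, then no edge poor at stage $i$ meets a child edge of $v$.
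Those child edges avoid $T_i$, so there are fewer than $D/4$ such $v$.

Each edge is weak with probability at most $k^{-3}$, again by induction.
Given $\ell-1$ child edges, a vertex fails the test with probability at most
\[
(\ell-1)\frac{kc^\ell}{\ell!}+(\ell-1)(1+kc)k^{-3}\le\frac12 .
\]
An edge has at least $k-2$ child vertices, so the number passing is binomial with mean at least $0.4D$.
It falls below $D/4$ with probability at most $e^{-D/40}\le k^{-3}$.

Mark a vertex of the path if it is in $T_0$ or has a weak child edge.
This has probability at most $p=c^{\ell-1}+ck^{-3}$, where $1/k\le p\le1$.
A vertex of the path can be in $T_i$ only if it is marked or is adjacent to a weak edge of the path.
The $2L+1$ events of being marked or weak are independent.
Summing over the set of weak edges on the path, we bound the expected number of paths from a given edge with all $v_j\in T_i$ by
\[
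(kc)^Lp^L(1+k^{-3}p^{-2})^{L+1}\le(\tfrac12+k^{-2})^L(1+k^{-1})^{L+1}\longrightarrow0 .
\]
This proves the claim.

Fix $\epsilon>0$.
The density of poor edges is increasing in $i$ and bounded.
We can thus choose $i$ so that the set $U_0$ of edges first poor at stage $i+1$ has size at most $\epsilon N$ w.h.p.
Consider the program
\begin{equation}
\text{Minimize}\ \ \sum_{v\in T_i}x_v+\frac1\ell\sum_az_a,\qquad\text{subject to}\ \ z_a+\sum_{v\in a\cap T_i}x_v\ge1,\quad x,z\ge0, \tag{15}
\end{equation}
with $z_a=0$ for the edges poor at stage $i$.
Its value is at most $\tau^\ast$.
Indeed, a fractional cover gives the solution $z_a=\sum_{v\in a\setminus T_i}x_v$, and vertices outside $T_i$ have degree at most $\ell$.

The program splits over the components just studied.
Choose a size cutoff so that w.h.p.\ at most $\epsilon N$ edges lie in larger components.
On a tree the constraint matrix is totally unimodular, so the Hoffman--Kruskal theorem gives an integer optimum on each small component.
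The port numbers allow a local choice of this optimum.
Let $C$ be the set of vertices with $x_v=1$, and $U$ the set of edges with $z_a=1$.
Then
\begin{equation}
\tau^\ast\ge|C|+|U|/\ell-o(N), \tag{16}
\end{equation}
and $C$ covers all but $\epsilon N+o(N)$ of the edges outside $U$.
It remains to cover $U$ by about $|U|/\ell$ vertices.

We first do this fractionally, through expansion, in the spirit of Devlin and Kahn~\cite{dk}.
Let $V_U$ be the set of degree-$\ell$ vertices with all their edges in $U$.
Edges disjoint from $T_i$ belong to $U$, so each edge of $U\setminus U_0$ has at least $D/4$ incidences with $V_U$.
We claim that w.h.p., for all disjoint $W_+\subset U\setminus U_0$ and $W_-\subset U$,
\begin{equation}
\#\{v\in V_U:v\text{ meets }W_+\text{ but not }W_-\}\ge\kappa D\Big(|W_+|-\frac{|W_-|}{2\ell}\Big), \tag{17}
\end{equation}
where $\kappa>0$ depends only on $\ell$.

W.h.p.\ the number of degree-$\ell$ vertices is between $DM/(2\ell)$ and $DM/\ell$.
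Reveal the partners of their ports one at a time.
Each falls in a given set of $sM$ edges with conditional probability between $s-D/k$ and $2s$, and $D/k$ is small for large $k$.
Put $\theta=1/[8\ell(2\ell+1)]$ and $\rho=\theta/[4e\ell(2\ell+1)]$.
The probability that some set of $sM\le(2\ell+1)\rho M$ edges receives two or more ports from each of $\theta DsM$ such vertices is at most
\[
\sum_{1\le sM\le(2\ell+1)\rho M}\Big[\frac es\Big(\frac{2e\ell s}\theta\Big)^{\theta D}\Big]^{sM}=o(1)
\]
when $D$ is large.
By Chernoff's inequality and a union bound over $2^M$ sets, w.h.p.\ every set of at least $\rho M$ edges receives all the ports of at least $(\rho/2)^\ell DM/(4\ell)$ such vertices.
The second fact gives Eq.~(17) when $|W_+|\ge\rho M$.
For smaller $W_+$ we may assume $|W_-|\le2\ell|W_+|$ and apply the first fact to $W_+\cup W_-$.
There are at least $D|W_+|/4$ incidences between $W_+$ and $V_U$.
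At most $D|W_+|/8$ of them belong to vertices with a second port in $W_+\cup W_-$, and Eq.~(17) follows.

Put $\delta=e^{-3\ell}$, and take $k$ so large that $\kappa D\delta\ge2$.
Minimize $\Theta=\sum_{a\in U}\xi_a^2$ over $x\in[0,\delta]^{V_U}$, where $\xi_a=1-\sum_{v\in a}x_v$.
Write $\xi(v)=\sum_{a\ni v}\xi_a$.
At the minimum, $x_v=\delta$ if $\xi(v)>0$ and $x_v=0$ if $\xi(v)<0$.
Therefore
\[
\delta\sum_v\xi(v)_+=\sum_vx_v\xi(v)=\sum_a\xi_a-\Theta .
\]
Apply Eq.~(17) to $W_+=\{a\in U\setminus U_0:\xi_a>t\}$ and $W_-=\{a\in U:\xi_a<-t/(2\ell)\}$.
Every vertex counted there has $\xi(v)>t/2$.
Integration over $t>0$ gives $2\sum_v\xi(v)_+\ge\kappa D(\sum_a\xi_a-|U_0|)$.
It follows that $\min\Theta\le|U_0|\le\epsilon N$.

Projected gradient descent from $x=0$ is a local rule, and its error after $t$ steps is at most $k\ell N/t$~\cite{bt}.
A fixed number of steps thus reaches $\Theta\le2\epsilon N$.
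Divide each $x_v$ by the largest load $\sum_{v'\in a}x_{v'}$ among its edges, if that load exceeds one.
Then set $x_v=0$ outside a large finite list of neighborhood types.
We obtain local weights on $V_U$ with
\begin{equation}
0\le x_v\le\delta,\qquad\sum_{v\in a}x_v\le1,\qquad\ell\sum_vx_v\ge|U|-O(\sqrt\epsilon N), \tag{18}
\end{equation}
where the implied constant does not depend on $\epsilon$.

Next we round these weights.
Call a set of vertices a \emph{packing} if their ports lead to distinct edges.
We show that w.h.p.\ the support of $x$ contains a packing of size $\sum_vx_v-o(N)$.
The tool is the second moment method, used for regular hypergraphs in Ref.~\cite{cfmr} and for processes on trees in Ref.~\cite{bbs}.
We apply it after conditioning on neighborhood types, following Bordenave and Caputo~\cite{bc}.

Label both ports of each incidence by the two branches of the walk tree at that incidence, cut at a depth that determines $x_v$.
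Any pairing that joins equal labels reproduces all the labels, by induction on the depth.
Given the labels, the pairing is therefore uniform within each label class, independently for different classes.
Only finitely many labels $\sigma$ have a weight $x_\sigma>0$, and we ignore the others.
Let $n_\sigma$ be the number of incidences with label $\sigma$.
All estimates below are uniform in the labeling.

Let each edge select at most one of its ports, a port of label $\sigma$ having probability $x_\sigma$.
Let each vertex select all its ports with probability $x_v$, and none otherwise.
These choices are independent.
Condition them on the event that, among the edges or vertices with any given list of labels, each choice occurs its expected number of times up to $N^{2/3}$.
This event has probability $1-o(1)$.
Then alter $O(N^{2/3})$ ports so that each side selects exactly $s_\sigma=\lfloor x_\sigma n_\sigma\rfloor$ ports of each label.
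For a given pairing, let $Z$ be $\prod_\sigma\binom{n_\sigma}{s_\sigma}$ times the probability that it matches the two selected sets.
If $Z>0$, then all but $o(N)$ of the selected vertices form a packing.
Averaging over the pairing gives
\begin{equation}
\E Z=1,\qquad \E Z^2=\sum_q\frac{P_E(q)P_V(q)}{P_0(q)} . \tag{19}
\end{equation}
Here $q_\sigma n_\sigma$ counts the ports of label $\sigma$ common to two independent selections.
The law of $q$ is $P_E$ on the edge side, $P_V$ on the vertex side, and $P_0$ for uniform subsets of sizes $s_\sigma$.

Let $\mathcal I(x,q)$ be the mutual information of two Bernoulli$(x)$ bits that are both one with probability $q$.
Put $\mathcal J=\sum_\sigma n_\sigma\mathcal I(x_\sigma,q_\sigma)$.
Stirling's formula gives $P_0=e^{-\mathcal J+o(N)}$.
By the method of types, $-\ln P_V$ and $-\ln P_E$ are bounded below, up to $o(N)$, by the least total mutual information between the two choices at the vertices or edges, over couplings with overlap $q$.
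At a vertex, this information is $1/\ell$ times the sum of $\mathcal I$ over its ports.

At an edge, it is at least $1-1/\ell$ times that sum.
To see this, let $\psi(s,t)=s\ln(s/t)-s+t\ge0$.
Keeping only the diagonal terms shows that the information is at least the sum of $\psi(q,x^2)$ over the ports, where $x$ is the weight of a port and $q$ the probability that it is selected twice.
Put $\Delta=q-x^2$.
Since $\psi(s,t)\le(s-t)^2/t$ and $x\le1/5$,
\[
\mathcal I(x,q)=\psi(q,x^2)+2\psi(x-q,x-x^2)+\psi\big(1-2x+q,(1-x)^2\big)\le\psi(q,x^2)+\frac{3\Delta^2}x .
\]
The ratio $\psi(q,x^2)/\Delta^2$ decreases in $q$.
As $q\le x\le\delta$, it is at least $[\ln(1/x)-1]/x\ge(3\ell-1)/x$.
Hence $\mathcal I\le\ell\psi(q,x^2)/(\ell-1)$, as required.

Convexity of $\mathcal I$ in $q$ now gives $P_V\le e^{-\mathcal J/\ell+o(N)}$ and $P_E\le e^{-(1-1/\ell)\mathcal J+o(N)}$.
The sum in Eq.~(19) has polynomially many terms, so $\Pr(Z>0)\ge1/\E Z^2=e^{-o(N)}$.
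A transposition in the pairing changes the size of the largest packing in the support of $x$ by at most two.
Azuma's inequality then shows that a packing of size $\sum_vx_v-o(N)$ exists w.h.p.
It has at most $|U|/\ell$ vertices, and by Eq.~(18) it covers all but $O(\sqrt\epsilon N)$ edges of $U$.
Add $C$ and one vertex for each edge still uncovered.
Equation (16) gives $\tau\le\tau^\ast+O(\sqrt\epsilon N)$, and (iii) follows as $\epsilon\to0$.

Finally we prove (iv).
Put $j=\ell+1\ge26$ and $kc^\ell=j!$.
In this part $o(1)$ denotes a quantity that vanishes as $N\to\infty$ and then $k\to\infty$.
The number of degree-$j$ vertices in an edge is asymptotically Poisson$(j)$, and w.h.p.\ there are at most $M$ such vertices.
Vertices of higher degree have $o(M)$ ports in total, and $D\to\infty$.
The expected number of packings of $2M/(5j)$ vertices of degree $j$, given these degrees, is at most
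\[
\Big(\frac{5ej}2\Big)^{2M/(5j)}\prod_{i<2M/5}\frac{k(M-i)}{kM-i}\le\exp\Big[\frac{2M}5\Big(\frac1j\ln\frac{5ej}2-\frac15+o(1)\Big)\Big],
\]
which tends to zero for $j\ge26$.
List the vertices of a cover in any order.
Those of degree $j$ that cover $j$ new edges form a packing, and the others of degree at most $j$ cover at most $\ell$ new edges.
Thus w.h.p.
\begin{equation}
\ell\tau\ge M\Big(1-\frac{0.4}j-o(1)\Big). \tag{20}
\end{equation}

For the LP, give the weight $1/(2j+1)$ to each degree-$j$ vertex all of whose edges contain at most $2j$ other such vertices.
No edge then has load above one.
The mean load tends to
\[
\varphi=\frac j{2j+1}\Pr[{\rm Poisson}(j)\le2j]^j\ge\frac j{2j+1}\big[1-j(e/4)^j\big]>0.48 .
\]
Let $b_a\in[0,1]$ be the remaining demand of edge $a$.
Give each degree-$\ell$ vertex the weight $\prod_{a\ni v}b_a/[D(1-\varphi)^{\ell-1}]$.
On the limit tree, an edge $a$ contains $(1+o(1))D$ such vertices with probability $1-o(1)$.
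The demands of their other edges are independent, with mean $1-\varphi+o(1)$.
By the law of large numbers, the load that they put on $a$ differs from $b_a$ by $o(1)$ in mean.
Repairing the deficit costs $o(M)$, so
\begin{equation}
\ell\tau^\ast\le M\Big(\frac{\ell\varphi}j+1-\varphi+o(1)\Big)\le M\Big(1-\frac{0.48}j+o(1)\Big). \tag{21}
\end{equation}
Equations (20) and (21) prove (iv).

In summary, $c^\ast=e/(k-1)$ is the first threshold of the LP relaxation for every $k$, and the only one for $k\le3$.
For large $k$ it is the first of many, so tightness of the relaxation is not confined to the range where leaf removal succeeds.
The link with replica symmetry observed in Ref.~\cite{th14} does survive in one direction.
By Eqs.~(6) and (7), wherever LP$=$IP both cover ratios converge to the RS value $\Phi^\ast$, provided that non-integer fields are allowed.

We have not computed how large $k$ must be in (iii) and (iv), and we have not shown that consecutive windows with $\ell<25$ are separated.
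The smallest $k$ with a second LP$=$IP phase, which is at least four, and the exact boundaries of the new phases remain open.

\end{document}
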